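\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\unit}{\mathtt{unit}}
\newcommand{\VN}{\mathtt{nat}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\cps}[1]{\underline{#1}}
\newcommand{\at}[1]{\mathbin{@_{#1}}}
\newcommand{\inl}{\kw{inl}}
\newcommand{\inr}{\kw{inr}}
\newcommand{\inj}{\kw{in}}
\newcommand{\Int}{\kw{Int}}
\newcommand{\CD}{\kw{CpsDefun}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}[1]{\textsc{#1}}
\newcommand{\name}[1]{\ulcorner #1\urcorner}
\newcommand{\ar}{\mathrm{arg}}
\newcommand{\re}{\mathrm{res}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tif}[3]{\kw{if0}\ #1\ \kw{then}\ #2\ \kw{else}\ #3}

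\begin{document}

\title[Interaction Semantics and Defunctionalized Continuations]
{On the Exact Correspondence between Interaction Semantics and
Defunctionalized Continuations for PCF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{CPS-translation, Defunctionalization, Int-construction,
Geometry of Interaction, Space Usage}

\begin{abstract}
A call-by-name program can be compiled to first-order code by interpreting it
in a model of interaction, or by CPS-translation and defunctionalization.
Sch\"opp showed that, for closed linear terms of base type, the two resulting
programs make the same jumps and the first passes only numbers that the second
passes too. This paper proves an exact correspondence for all of PCF, including
open terms and higher types. The two programs run in lock-step, their states
determine each other, and corresponding states contain the same numbers. We then
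compare their space usage. The interactive program uses at most a constant
factor more space than the defunctionalized one, which in turn uses at most
exponentially more than the interactive one. Both bounds are attained.
\end{abstract}

\maketitle

\section{Introduction}

Game Semantics~\cite{AJM,HO} and the Geometry of Interaction~\cite{Girard}
describe a program by the messages that it exchanges with its environment.
Such a description can be executed, and so gives a way of compiling
higher-order programs to first-order code~\cite{Mackie,IntML}. The code looks
unusual, since it builds no closures and its whole state is a single message.

Sch\"opp~\cite{S} discovered that this method is close to a standard one. He
compared the interpretation in a model given by the Int
construction~\cite{JSV} with a call-by-name CPS-translation~\cite{HS} followed
by flow-based defunctionalization~\cite{Reynolds,BHR}. His main theorem
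\cite[\S7]{S} concerns closed terms of type~$\NN$ in a linear
$\lambda$-calculus. It states that the two target programs call the same labels
in the same order, and that the multiset of numbers in each call of the
interactive program is contained in that of the corresponding call of the
defunctionalized program. In the presence of contraction, he shows only that
the programs have the same skeleton, that is, the same equations up to the
argument expressions~\cite[\S8]{S}. For recursion the comparison is
informal~\cite[\S9]{S}. We know of no later work that compares the call traces
beyond the linear fragment.

The aim of this paper is to establish the correspondence for the whole
language, and to say exactly how the data in the two programs is related. The
term $\lambda x.\,x+x$ shows what has to be proved.

\subsection{CPS-Translation and Defunctionalization}

If we leave out equations that merely forward a call, then CPS-translation and
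defunctionalization turn this term into the following program. Each equation
takes a closure and an argument.
\begin{align*}
 q(q(),\tup{x,k}) &= q_x(x,\inl(a_1(x,k)))\\
 a_1(a_1(x,k),m) &= q_x(x,\inr(a_2(k,m)))\\
 a_2(a_2(k,m),n) &= a(k,m+n)\\
 a_x(c,n) &= \kw{case}\ c\ \kw{of}\ \inl(c_1)\Rightarrow a_1(c_1,n);\
             \inr(c_2)\Rightarrow a_2(c_2,n)
\end{align*}
The program asks for its argument at~$q_x$ and receives it at~$a_x$. A tag on
the continuation records which occurrence of~$x$ has asked.

\subsection{Interactive Interpretation}

The interactive program for the same term is:
\begin{align*}
 q() &= q_x(\inl\tup{}) \qquad\quad a_1(m) = q_x(\inr(m)) \qquad\quad
 a_2(m,n) = a(m+n)\\
 a_x(b,n) &= \kw{case}\ b\ \kw{of}\ \inl\tup{}\Rightarrow a_1(n);\
             \inr(m)\Rightarrow a_2(m,n)
\end{align*}
The skeletons agree, but this does not tell us that the two case distinctions
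will take the same branch. One inspects a closure, the other a message.

In this example the message is the continuation with some fields left out. At
higher types this is no longer so. In $\lambda g.\lambda x.\,g\,(g\,x)$, the
tag for an occurrence of~$g$ is removed from the message as soon as~$g$ asks
for its argument, and it is reconstructed when the answer comes back. In the
continuation, the tag remains present all the time. Thus the interactive
program recomputes information that the defunctionalized program stores.

\subsection{Overview}

Sections~\ref{sect:target}--\ref{sect:cps} define the languages and the two
translations. They follow~\cite{S}, in a notation that treats variables,
contraction and recursion uniformly. We then prove three results.

In Section~\ref{sect:relating} we show that the two programs obtained from any
PCF term run in lock-step (Theorem~\ref{thm:main}). The term may be open and
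of any type, and its environment need not obey any bracketing or visibility
condition. Corresponding calls determine each other, and they contain
\emph{equal} multisets of numbers. The proof associates closures with prefixes
of messages. The underlying idea, that a prefix of a message plays the role of
a justification pointer, comes from the comparison of AJM games and Hyland--Ong
games by Danos, Herbelin and Regnier~\cite{DHR}.

The CPS-translation in~\cite{S} inserts $\eta$-expansions. In
Section~\ref{sect:plain} we carry the result over to the translation without
them.

In Section~\ref{sect:space} we determine how much space the change from
closures to messages can save (Theorem~\ref{thm:space}). It never loses more
than a constant factor and never gains more than one exponential, and there is
a fixed program on which it does gain an exponential.

\section{Target Language}
\label{sect:target}

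The target language is that of~\cite[\S2]{S}. Its types and values are
\begin{align*}
 A,B &::= \alpha \mid \unit \mid \VN \mid A\times B \mid A+B \mid \mu\alpha.\,A,\\
 v,w &::= \tup{} \mid n \mid \tup{v,w} \mid \inl(v) \mid \inr(v) \mid \kw{fold}(v).
\end{align*}
We also write $\inj_1$ and $\inj_2$ for $\inl$ and $\inr$. Expressions are
built from the constructors and destructors for these types, addition and a
test for zero. A program is a set of equations of the forms $l(x)=l'(e)$ and
$l(x)=\kw{case}\ e\ \kw{of}\ \inl(y)\Rightarrow l_1(e_1);\
\inr(z)\Rightarrow l_2(e_2)$, at most one for each label~$l$, together with
lists of entry and exit labels. Exit labels have no equation. What is written
$\mathit{apply}_l$ in~\cite{S} is written~$l$ here.

A \emph{call} $l(v)$ makes a \emph{step} by evaluating the right-hand side of
the equation for~$l$ to a new call. The \emph{trace} of a call is the finite or
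infinite sequence of calls obtained in this way. We write $\V(v)$ for the
multiset of all numbers that occur in~$v$, including those below injections and
$\kw{fold}$. For a call we put $\V(l(v))=\V(v)$.

A \emph{retraction} $A\lhd B$ consists of expressions defining maps
$\sigma\colon A\to B$ and $\sigma^{-1}\colon B\to A$ with
$\sigma^{-1}(\sigma(v))=v$. It \emph{preserves numbers} if
$\V(\sigma(v))=\V(v)$ for all~$v$. It is \emph{tame} if, in addition, the
numbers of nodes in the syntax trees of $v$ and $\sigma(v)$ differ by at most a
constant.

\section{Source Language}
\label{sect:source}

The source language is call-by-name PCF with the subexponential annotations
of~\cite{IntML,S}. Its types are $X,Y::=1\mid\NN\mid A\cdot X\to Y$, where $A$
is a closed target type. The annotation~$A$ is the type of the data that a
function needs to keep while its argument is running. Contexts consist of
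declarations $x\colon A\cdot X$, and $A\cdot\Delta$ arises from~$\Delta$ by
changing each annotation~$B$ to $A\times B$. The typing rules are shown in
Figure~\ref{fig:rules}.

\begin{figure}
\begin{gather*}
\R{ax}\ \frac{}{x\colon\unit\cdot X\vdash x\colon X}\qquad
\R{const}\ \frac{}{\vdash *\colon 1}\quad\frac{}{\vdash n\colon\NN}\qquad
\R{weak}\ \frac{\Gamma\vdash t\colon Y}{\Gamma,x\colon A\cdot X\vdash t\colon Y}
\\[1ex]
{\to}\R{i}\ \frac{\Gamma,x\colon A\cdot X\vdash t\colon Y}
  {\Gamma\vdash\lambda x.\,t\colon A\cdot X\to Y}\qquad
{\to}\R{e}\ \frac{\Gamma\vdash s\colon A\cdot X\to Y\quad\Delta\vdash t\colon X}
  {\Gamma,A\cdot\Delta\vdash s\,t\colon Y}
\\[1ex]
\R{add}\ \frac{\Gamma\vdash s\colon\NN\quad\Delta\vdash t\colon\NN}
  {\Gamma,\VN\cdot\Delta\vdash s+t\colon\NN}\qquad
\R{if}\ \frac{\Gamma\vdash s\colon\NN\quad\Delta_1\vdash t_1\colon\NN\quad
  \Delta_2\vdash t_2\colon\NN}
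  {\Gamma,\Delta_1,\Delta_2\vdash\tif{s}{t_1}{t_2}\colon\NN}
\\[1ex]
\R{contr}\ \frac{\Gamma,y_1\colon A_1\cdot X,y_2\colon A_2\cdot X\vdash t\colon Y}
  {\Gamma,x\colon(A_1+A_2)\cdot X\vdash t[x/y_1,x/y_2]\colon Y}
\\[1ex]
\R{struct}\ \frac{\Gamma,x\colon A\cdot X\vdash t\colon Y}
  {\Gamma,x\colon B\cdot X\vdash t\colon Y}\ A\lhd B
\\[1ex]
\R{fix}\ \frac{}{\vdash\kw{fix}\colon B\cdot(A\cdot X\to X)\to X}\
  (\unit+A\times B)\lhd B
\end{gather*}
\caption{Source language. A further rule \R{exch} permutes the context.}
\label{fig:rules}
\end{figure}

The retractions in \R{struct} and \R{fix} are part of the derivation. The rule
for $\kw{fix}$ in~\cite{S} is the special case where $B$ is the type of lists
over~$A$ and $\sigma$ is $\kw{fold}$. Our proofs remain valid if other binary
operations on numbers, such as subtraction, are added to both languages and
treated like~$+$.

A derivation is \emph{tame} if all its annotations are inhabited types and all
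its retractions are tame. This does not restrict the terms that can be typed.

\begin{lemma}
Every PCF derivation without annotations can be extended to a tame derivation
by adding annotations and instances of \R{struct} and \R{exch}.
\end{lemma}
\begin{proof}
As is usual in the Geometry of Interaction~\cite{AHS}, we use a single
reflexive type. Let
$U=\mu\alpha.\,\unit+(\VN\times\alpha)+(\alpha\times\alpha)+(\alpha+\alpha)$.
Injection followed by $\kw{fold}$ gives tame retractions of $\unit$,
$\VN\times U$, $U\times U$ and $U+U$ into~$U$. The first and third of them
combine to a tame retraction $(\unit+U\times U)\lhd U$. Annotate every arrow and
variable by~$U$, and restore this annotation with \R{struct} after each use of
\R{ax}, ${\to}\R{e}$, \R{add} and \R{contr}.
\end{proof}

From now on $\delta$ is a fixed derivation. By a sequent we mean an occurrence
of a sequent in~$\delta$.

\section{Interfaces}
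\label{sect:interfaces}

Both translations use the same labels, which we fix first.

Each type has the form $X=A_1\cdot X_1\to\dots\to A_p\cdot X_p\to G$ with
$G\in\{1,\NN\}$. Its \emph{ports} are the following words: the empty
word~$\eps$, called the root; the word~$0$; and the words $i\pi$, where $\pi$
is a port of~$X_i$. A port that ends in~$0$ is an \emph{answer}, and any other
port is a \emph{question}. The \emph{children} of a question~$\pi$ are the
ports $\pi0,\pi1,\pi2,\dots$. A port is \emph{negative} if its length is even
and \emph{positive} otherwise. The negative and positive ports index the lists
$X^-$ and $X^+$ of~\cite{S}.

An \emph{interface} $P$ for~$X$ assigns a label $P(\pi)$ to each port. An
interface for $A\cdot X\to Y$ splits into an interface $P^{\ar}$ for~$X$ and an
interface $P^{\re}$ for~$Y$:
\begin{align*}
 P^{\ar}(\pi)&=P(1\pi), & P^{\re}(\eps)&=P(\eps),\\
 P^{\re}(0)&=P(0), & P^{\re}(i\pi)&=P((i+1)\pi)\quad(i\ge1).
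\end{align*}
In each sequent we give an interface to the result type, and an interface $P_x$
to each variable~$x$. Labels are distinct unless the following conditions
identify them.
\begin{itemize}
\item A variable that passes from a premise to the conclusion keeps its
interface. The rules \R{weak}, \R{exch}, \R{contr} and \R{struct} keep the
result interface.
\item If $P$ is the result interface of the conclusion of ${\to}\R{i}$, then
$P^{\ar}=P_x$, and $P^{\re}$ agrees with the result interface of the premise
except at the root.
\item If $S$ is the result interface of the left premise of ${\to}\R{e}$, then
$S^{\ar}$ is the result interface of the right premise, and $S^{\re}$ agrees
with that of the conclusion except at the root.
\end{itemize}
Whenever two questions are identified, so are their children. We may therefore
write $l.0,l.1,\dots,l.p$ for the labels of the children of a question
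label~$l$. When discussing a rule, we write $q$ and $a$ for the labels at the
ports $\eps$ and~$0$ of the result of its conclusion. For the premises we use
$q_s,a_s,q_t,a_t$, and $q_j,a_j$ for the branches of \R{if}.

The \emph{entry labels} of a sequent are those at negative ports of its result
and at positive ports of its variables. Its other labels are \emph{exit labels}.
If no sequent is mentioned, we mean the conclusion of~$\delta$.

Three rules connect two interfaces for the same type port by port. We call such
a connection a \emph{link} from a \emph{front} interface~$P$ to a \emph{back}
interface~$Q$.
\begin{itemize}
\item Rule \R{ax} has one link, from the result interface to~$P_x$.
\item Rule \R{contr} has a pair of links, from $P_{y_1}$ and from $P_{y_2}$
to~$P_x$.
\item Rule \R{fix} has a pair of links. Let $F$ be the interface of
$\kw{fix}$ and let $H=F^{\ar}$ be that of the step function. The first link
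goes from $F^{\re}$ to $H^{\re}$, and the second from $H^{\ar}$ to~$H^{\re}$.
\end{itemize}
For each pair of links and each positive port~$\pi$ we take two more labels
$Q^1(\pi)$ and $Q^2(\pi)$, with the same children as~$Q(\pi)$. In the notation
of~\cite[\S8]{S}, $Q(\pi)$ is the label term $Q^1(\pi)+Q^2(\pi)$. For the
$j$-th link of a pair we write $Q'(\pi)$ for $Q^j(\pi)$. For the link of an
axiom, $Q'(\pi)$ is just $Q(\pi)$.

\section{Interactive Interpretation}
\label{sect:int}

We spell out the program $\Int(\delta)$ that represents the Int-interpretation
in~\cite[\S\S7--9]{S}. We write messages as flat lists instead of nested
tuples, using commas for concatenation.

The right premises of ${\to}\R{e}$ and \R{add} are run with an additional value
in the message, of type $A$ and $\VN$ respectively. For a given sequent, a
\emph{log}~$u$ is a list of such values, one for each such premise on the path
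from the conclusion of~$\delta$ up to the sequent.

Each variable $x\colon A\cdot X$ of a sequent has a \emph{coding} $\kappa_x$,
which maps a log~$u$ and a value $b\colon A$ to a list. It accounts for the
changes of annotation that~$x$ undergoes further down in the derivation. We put
$\kappa_x(u,b)=(u,b)$ in the conclusion of~$\delta$, for the bound variable in
the premise of ${\to}\R{i}$, and for $y_1$ and $y_2$ in the premise of
\R{contr}. For any other variable of a premise, the coding $\kappa'_x$ is
obtained from the coding $\kappa_x$ in the conclusion of the rule:
\begin{align*}
 \kappa'_x((u,d),b)&=\kappa_x(u,\tup{d,b})
   &&\text{in the right premise of ${\to}\R{e}$ or \R{add},}\\
 \kappa'_x(u,b)&=\kappa_x(u,\sigma(b))
   &&\text{for the variable changed by \R{struct},}\\
 \kappa'_x(u,b)&=\kappa_x(u,b) &&\text{otherwise.}
\end{align*}

An \emph{address} for the root of a result interface is a log~$u$. One for the
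root of $P_x$ is a list $\kappa_x(u,b)$. If $w$ is an address for a
question~$l$, then $w$ is an address for~$l.0$, and $(w,b)$ is an address
for~$l.i$ for each value~$b$ of the annotation of the $i$-th argument. The
message sent to a question is an address. The message sent to an answer is an
address followed by a result, which is a number or~$\tup{}$.

Each link has a map $\varphi$ from addresses for the root of its front to
addresses for the root of its back:
\begin{align*}
 \R{ax}\colon\ &\varphi(u)=\kappa_x(u,\tup{}),\\
 \R{contr}\colon\ &\varphi_j(u,b)=\kappa_x(u,\inj_j(b)),\\
 \R{fix}\colon\ &\varphi_1(u)=(u,\sigma(\inl\tup{})),\qquad
   \varphi_2(u,b,d)=(u,\sigma(\inr\tup{d,b})).
\end{align*}
Since codings and the maps $\sigma$ are injective, so is each~$\varphi$, and
the two maps of a pair have disjoint images.

The program $\Int(\delta)$ contains the following equations for each link.
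Here $u$ ranges over the domain of $\varphi$, and $w$ is the rest of the
message.
\begin{align*}
 P(\pi)(u,w)&=Q(\pi)(\varphi(u),w) &&\text{for negative }\pi,\\
 Q'(\pi)(\varphi(u),w)&=P(\pi)(u,w) &&\text{for positive }\pi,\\
 Q(\pi)(\varphi_j(u),w)&=Q^j(\pi)(\varphi_j(u),w)
   &&\text{for positive $\pi$, in a pair of links.}
\end{align*}
The patterns on the left are implemented using projections, the maps
$\sigma^{-1}$ and, in the last line, a case distinction. The remaining
equations are:
\begin{align*}
 \R{const}\colon\ & q(u)=a(u,n)\quad\text{(with $\tup{}$ in place of $n$ for $*$)}\\
 {\to}\R{i}\colon\ & q(u)=q_t(u)\\
 {\to}\R{e}\colon\ & q(u)=q_s(u)\\
 \R{add}\colon\ & q(u)=q_s(u),\quad a_s(u,m)=q_t(u,m),\quad a_t(u,m,n)=a(u,m+n)\\
 \R{if}\colon\ & q(u)=q_s(u),\quad a_j(u,n)=a(u,n),\\
   & a_s(u,n)=q_1(u)\text{ if $n=0$, and }q_2(u)\text{ otherwise.}
\end{align*}
By induction on derivations, the equations for a subderivation define no exit
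label of its conclusion and no label twice. Indeed, a rule defines only labels
that it introduces and that are not exit labels of its conclusion, and exit
labels of its premises that it removes. The labels shared by the two premises
of ${\to}\R{e}$ are entry labels of one premise and exit labels of the other.

\section{CPS-Translation and Defunctionalization}
\label{sect:cps}

The CPS-translation ignores annotations. It maps the type~$X$ above to
$\overline X=\neg(\overline{X_1}\times\dots\times\overline{X_p}\times\neg G)$,
where $\neg Y$ is $Y\to\bot$. The negations in $\overline X$ correspond to the
ports of~$X$. We write $\lambda^l$ for an abstraction with label~$l$ and
$\at{l}$ for an application that calls~$l$. Tuples are nested to the right.

The $\eta$-expansion of a term of type $\overline X$ has one abstraction for
each port. For a link from $P$ to~$Q$ we label it by means of the
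\emph{wrappers}
\begin{align*}
 W_\pi(c)&=\lambda^{P(\pi)}z.\ c\at{Q(\pi)}\vec W_\pi(z)
   &&\text{for negative }\pi,\\
 W_\pi(c)&=\iota\bigl(\lambda^{Q'(\pi)}z.\ c\at{P(\pi)}\vec W_\pi(z)\bigr)
   &&\text{for positive }\pi.
\end{align*}
The coercion $\iota$ is the tag $\inj_j$ for the $j$-th link of a pair, and is
absent for an axiom. For an answer~$\pi$ we put $\vec W_\pi(z)=z$, and for a
question
\[
 \vec W_\pi\tup{c_1,\dots,c_p,k}=
 \tup{W_{\pi1}(c_1),\dots,W_{\pi p}(c_p),W_{\pi0}(k)}.
\]
A superscript $j$ indicates the $j$-th link of a pair. The labelled translation
$\cps t$ is defined by the following clauses. Rules \R{weak}, \R{exch} and
\R{struct} leave it unchanged.
\begin{align*}
 \R{ax}\colon\ & W_\eps(x)\\
 \R{const}\colon\ & \lambda^qk.\ k\at{a}n\\
 {\to}\R{i}\colon\ & \lambda^q\tup{x,z}.\ \cps t\at{q_t}z\\
 {\to}\R{e}\colon\ & \lambda^qz.\ \cps s\at{q_s}\tup{\cps t,z}\\
 \R{add}\colon\ & \lambda^qk.\ \cps s\at{q_s}\bigl(\lambda^{a_s}m.\
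    \cps t\at{q_t}(\lambda^{a_t}n.\ k\at{a}(m+n))\bigr)\\
 \R{if}\colon\ & \lambda^qk.\ \cps s\at{q_s}\bigl(\lambda^{a_s}m.\
    \tif{m}{M_1}{M_2}\bigr),\\
    &\text{where }M_j=\cps{t_j}\at{q_j}(\lambda^{a_j}n.\ k\at{a}n)\\
 \R{contr}\colon\ & \cps t\,[W^1_\eps(x)/y_1,\,W^2_\eps(x)/y_2]\\
 \R{fix}\colon\ & \lambda^q\tup{f,z}.\ f\at{H(\eps)}\tup{R(f),\vec W^1_\eps(z)},\\
    &\text{where }R(f)=\kw{rec}\ g.\ \lambda^{H(1)}z.\
      f\at{H(\eps)}\tup{g,\vec W^2_\eps(z)}
\end{align*}
All clauses but the last are those of~\cite[\S4]{S}, labelled as
in~\cite[\S8]{S}. No flow-based translation of $\kw{fix}$ is given there, so we
have to choose one. Our term differs from the one in~\cite[\S9]{S} by one
unfolding of the recursion and by $\eta$-conversions.

Defunctionalization represents an abstraction with label~$l$ by a
\emph{closure}, which is a constructor~$l$ applied to the values of the free
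variables. An application $c\at{l}z$ becomes the call $l(c,z)$. The program
$\CD(\delta)$ has one equation for each abstraction, which evaluates its body.
If the substitution in \R{contr} copies an abstraction, then the copies are
identical and share their equation. For each pair of links and each
positive~$\pi$ there is also a dispatch equation
\[
 Q(\pi)(\inj_j(c),z)=Q^j(\pi)(c,z).
\]

We denote a closure by the closed term that it represents, that is, by the
abstraction with the values of its free variables substituted in. The term
determines these values, so no information is lost. In this notation, a step
from $l(\lambda^lz.\,M,z_0)$ substitutes $z_0$ for~$z$ in~$M$ and evaluates
projections, additions and zero tests, until an application remains. This
application is the next call. For the closure $R(f)$, the step also substitutes
$R(f)$ for~$g$.

A possibly tagged closure is a \emph{thunk} if its label is a question and a
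\emph{continuation} if its label is an answer. The clauses above show that the
free variables of a thunk are all thunks. Hence thunks contain no numbers. The
free variables of a continuation are exactly one further continuation, possibly
some thunks and, for the label $a_t$ of an addition, the number~$m$. A
continuation is therefore a chain of closures, which we call its \emph{frames}.

\section{Relating the Translations}
\label{sect:relating}

To state the result for open terms and higher types, we must say how an
environment may use the two programs. As in operational game
semantics~\cite{Laird}, we represent the closures of the environment by names.
For each exit label~$l$ and list~$w$ let $\name{l,w}$ be an opaque closure. We
put $\V(\name{l,w})=\V(w)$ if $l$ is an answer, and
$\V(\name{l,w})=\emptyset$ if $l$ is a question.

\begin{definition}
Let $\delta$ derive $\Gamma\vdash t\colon X$. \emph{Handles}, which are triples
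$(l,c,w)$, and \emph{openings}, which are pairs of a call of $\CD(\delta)$ and
a call of $\Int(\delta)$, are generated as follows.
\begin{enumerate}
\item The initial handle is $(q,\cps t\rho_0,\eps)$, where $q$ is the root label
of~$X$ and $\rho_0$ maps each variable~$x$ to $\name{P_x(\eps),\eps}$.
\item A handle $(l,c,w)$ for a question~$l$ gives the openings
\[
 l\bigl(c,\tup{\name{l.1,w'},\dots,\name{l.p,w'},\name{l.0,w'}}\bigr)
 \quad\text{and}\quad l(w').
\]
Here $w'=\eps$ for the initial handle. Otherwise $w'=(w,b)$ for any value~$b$
of the appropriate annotation type.
\item A handle $(l,k,w)$ for an answer~$l$ gives the openings $l(k,v)$ and
$l(w,v)$, for any result~$v$.
\item If the traces of an opening end in $l(c,\tup{c_1,\dots,c_p,k})$ and
$l(w)$, where $l$ is an exit question, then $(l.i,c_i,w)$ and $(l.0,k,w)$ are
handles.
\end{enumerate}
\end{definition}

The environment may thus call any closure that it has ever received, at any
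time and as often as it likes. On the interactive side it has to quote the
address that came with the closure.

\begin{theorem}
\label{thm:main}
For any derivation $\delta$ there is a relation $\sim$ between calls of\/
$\CD(\delta)$ and calls of\/ $\Int(\delta)$ that contains all openings and has
the following properties whenever $C\sim I$.
\begin{enumerate}
\item The calls $C$ and $I$ have the same label~$l$. If $l$ is not an exit
label, then both calls make a step, and the resulting calls are again related.
If $l$ is an exit label, then they have the forms $l(\name{l,w},z)$ and
$l(w,v)$, where $z=v$ if $l$ is an answer.
\item The call $C$ is related to no call other than~$I$. If all annotations are
inhabited, then $I$ is related to no call other than~$C$.
\item If all retractions preserve numbers, then $\V(C)=\V(I)$.
\end{enumerate}
\end{theorem}

For a tame derivation, $\sim$ is therefore an isomorphism between the parts of
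the two programs that an environment can reach. The hypothesis in~(3) cannot be
dropped: in $(\lambda x.\,1+x)\,42$ one could apply \R{struct} to~$x$ with a
retraction that duplicates the stored summand.

For a closed term of type~$\NN$ there is just one opening, consisting of
$q(\cps t,\name{a,\eps})$ and $q()$. We call its traces the traces of the two
programs. The name $\name{a,\eps}$ is the final continuation, written $\tup{}$
in~\cite{S}.

\begin{corollary}
\label{cor:closed}
Let $\delta$ derive $\vdash t\colon\NN$, with retractions that preserve
numbers. The traces $C_0C_1\dots$ of\/ $\CD(\delta)$ and $I_0I_1\dots$ of\/
$\Int(\delta)$ have the same finite or infinite length and the same sequence of
labels, and $\V(C_i)=\V(I_i)$ holds for all~$i$.
\end{corollary}

The theorem of~\cite[\S7]{S} is the inclusion $\V(I_i)\subseteq\V(C_i)$ for
derivations without \R{contr}, \R{struct} and \R{fix}. Its proof substitutes
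arguments into function bodies and uses that this makes a linear term shorter.
That argument is not available here, and we use an invariant instead.

\subsection{Closures and Addresses}

We define a judgement $c\Vdash l[w]$, which expresses that calling the
closure~$c$ corresponds to sending a message with address~$w$ to~$l$. For a
substitution~$\rho$, we write $\rho\Vdash\Gamma[u]$ if
\[
 \rho(x)\Vdash P_x(\eps)[\kappa_x(u,b)]
 \quad\text{for all $x\colon A\cdot X$ in $\Gamma$ and all $b\colon A$.}
\]

\begin{definition}
The judgement $c\Vdash l[w]$ is the least one closed under the following
clauses, in which all addresses are assumed to be well-typed. In the first four,
$\Gamma\vdash t\colon X$ is the conclusion of the rule in question.
\begin{description}
\item[(term)] For \R{const}, ${\to}\R{i}$, ${\to}\R{e}$, \R{add}, \R{if} and
\R{fix}: if $\rho\Vdash\Gamma[u]$, then $\cps t\rho\Vdash q[u]$.
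\item[(first)] For \R{add} and \R{if}: if $\rho\Vdash\Gamma[u]$ and
$k\Vdash a[u]$, then $c\Vdash a_s[u]$, where $c$ is the abstraction with label
$a_s$, instantiated with $\rho$ and~$k$.
\item[(second)] For \R{add}: if $k\Vdash a[u]$, then
$\lambda^{a_t}n.\,k\at{a}(m+n)\Vdash a_t[u,m]$.
\item[(branch)] For \R{if}: if $k\Vdash a[u]$, then
$\lambda^{a_j}n.\,k\at{a}n\Vdash a_j[u]$.
\item[(neg)] For a link and a negative port~$\pi$, other than the root of a link
of \R{fix}: if $c\Vdash Q(\pi)[\varphi(u),w]$, then
$W_\pi(c)\Vdash P(\pi)[u,w]$.
\item[(pos)] For a link and a positive port~$\pi$: if $c\Vdash P(\pi)[u,w]$,
then $\lambda^{Q'(\pi)}z.\,c\at{P(\pi)}\vec W_\pi(z)\Vdash
Q'(\pi)[\varphi(u),w]$.
\item[(tag)] For a pair of links: if $c\Vdash Q^j(\pi)[w]$, then
$\inj_j(c)\Vdash Q(\pi)[w]$.
\item[(rec)] For \R{fix}: if $f\Vdash H(\eps)[u,b']$ for all $b'\colon B$, then
$R(f)\Vdash H(1)[u,b,d]$ for all $b\colon B$ and $d\colon A$.
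\item[(name)] For an exit label~$l$: $\name{l,w}\Vdash l[w]$ if $l$ is an
answer, and $\name{l,w}\Vdash l[w,b]$ if $l$ is a question.
\end{description}
\end{definition}

Apart from (name), there is one clause for each equation of $\Int(\delta)$, and
the label in its conclusion is the one that the equation defines. Hence the
label~$l$ determines by which clause $c\Vdash l[w]$ is derived.

For a question $\pi$ of an interface~$P$, we say that
$z=\tup{c_1,\dots,c_p,k}$ \emph{fits} $(P,\pi)$ at~$w$ if
\[
 k\Vdash P(\pi0)[w]
 \quad\text{and}\quad
 c_i\Vdash P(\pi i)[w,b]\ \text{ for all $i$ and all $b$.}
\]
We say that $z$ fits a question label~$l$ at~$w$ if the same holds with $l.0$
and $l.i$ in place of $P(\pi0)$ and $P(\pi i)$. The relation $\sim$ consists of
the following pairs of calls:
\begin{align*}
 l(c,z)&\sim l(w) &&\text{if $l$ is a question, $c\Vdash l[w]$ and $z$ fits $l$ at $w$,}\\
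 l(k,v)&\sim l(w,v) &&\text{if $l$ is an answer and $k\Vdash l[w]$.}
\end{align*}

The first two lemmas show that wrappers and translated terms respect the
judgement.

\begin{lemma}
\label{lem:wrap}
Consider a link from $P$ to $Q$ and a question~$\pi$.
\begin{enumerate}
\item If $\pi$ is negative and $z$ fits $(P,\pi)$ at $(u,w)$, then
$\vec W_\pi(z)$ fits $(Q,\pi)$ at $(\varphi(u),w)$.
\item If $\pi$ is positive and $z$ fits $(Q,\pi)$ at $(\varphi(u),w)$, then
$\vec W_\pi(z)$ fits $(P,\pi)$ at $(u,w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The children of $\pi$ have the opposite polarity, and none of them is the root.
For~(1), apply (pos) to each component of~$z$, followed by (tag) if the link
belongs to a pair. For~(2), apply (neg) to each component.
\end{proof}

\begin{lemma}
\label{lem:term}
Let $\Gamma\vdash t\colon X$ be any sequent of $\delta$, with root label~$q$.
If $\rho\Vdash\Gamma[u]$, then $\cps t\rho\Vdash q[u]$.
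\end{lemma}
\begin{proof}
We use induction on the subderivation of the sequent. For the six rules listed
in (term) there is nothing to show.
\begin{itemize}
\item Case \R{ax}. The assumption says $\rho(x)\Vdash Q(\eps)[\varphi(u)]$, so
(neg) applies.
\item Cases \R{weak}, \R{exch} and \R{struct}. The assumption implies the
corresponding one for the premise. For \R{struct} this holds because
$\kappa'_x(u,b)=\kappa_x(u,\sigma(b))$.
\item Case \R{contr}. Let $\rho'$ map $y_j$ to $W^j_\eps(\rho(x))$ and agree
with~$\rho$ otherwise. For $b\colon A_j$ we have
$\rho(x)\Vdash P_x(\eps)[\kappa_x(u,\inj_j(b))]$, and this address is
$\varphi_j(u,b)$. By (neg) we get $\rho'(y_j)\Vdash P_{y_j}(\eps)[u,b]$. Thus
the induction hypothesis applies to~$\rho'$. The translation of the premise
under $\rho'$ is the same closed term as that of the conclusion
under~$\rho$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}
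\label{lem:step}
If $C\sim I$ and the label of these calls is not an exit label, then both make
a step, and the resulting calls are related.
\end{lemma}
\begin{proof}
We distinguish cases by the clause that derives the judgement for the closure
called in~$C$. Note first that $\rho\Vdash(A\cdot\Delta)[u]$ in the conclusion
of ${\to}\R{e}$ or \R{add} implies $\rho\Vdash\Delta[u,d]$ in the right premise
for all $d\colon A$, by the definition of codings.
\begin{itemize}
\item Case (term) for \R{const}. We have $C=q(c,k)$ and $I=q(u)$ with
$k\Vdash a[u]$. The next calls $a(k,n)$ and $a(u,n)$ are related.

\item Case (term) for ${\to}\R{i}$. The argument in~$C$ is $\tup{c_1,z}$, where
$c_1\Vdash P_x(\eps)[u,b]$ for all~$b$, and $z$ fits $q_t$ at~$u$. Let $\rho'$
extend $\rho$ by $x\mapsto c_1$. Lemma~\ref{lem:term} gives
$\cps t\rho'\Vdash q_t[u]$. Hence $q_t(\cps t\rho',z)\sim q_t(u)$.

\item Case (term) for ${\to}\R{e}$. Lemma~\ref{lem:term} gives
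$\cps s\rho\Vdash q_s[u]$, and $\cps t\rho\Vdash q_t[u,d]$ for all $d\colon A$.
The children of~$q_s$ are $q_t$ and the children of~$q$. Since the argument~$z$
fits~$q$ at~$u$, the tuple $\tup{\cps t\rho,z}$ fits $q_s$ at~$u$. Hence
$q_s(\cps s\rho,\tup{\cps t\rho,z})\sim q_s(u)$.

\item Case (term) for \R{add} and \R{if}. The next calls are
$q_s(\cps s\rho,c)$ and $q_s(u)$, where $c$ is the closure in (first). They are
related by Lemma~\ref{lem:term} and (first).

\item Case (first). Here $I=a_s(u,m)$. For \R{add}, the next calls are
$q_t(\cps t\rho,\lambda^{a_t}n.\,k\at{a}(m+n))$ and $q_t(u,m)$. They are related
by Lemma~\ref{lem:term} and (second). For \R{if}, both programs test the same
number~$m$ and so choose the same branch~$j$. The calls
$q_j(\cps{t_j}\rho,\lambda^{a_j}n.\,k\at{a}n)$ and $q_j(u)$ are related by
Lemma~\ref{lem:term} and (branch).

\item Cases (second) and (branch). The next calls are $a(k,v)$ and $a(u,v)$,
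with $v=m+n$ and $v=n$ respectively, and we have $k\Vdash a[u]$.

\item Cases (neg) and (pos). In both programs the next call goes to the label
in the premise of the clause. In $\CD(\delta)$ it calls the closure in that
premise, and in $\Int(\delta)$ it has the address in that premise. At an answer,
both programs pass on the result unchanged. At a question, the new argument
$\vec W_\pi(z)$ fits by Lemma~\ref{lem:wrap}.

\item Case (tag). The closure is $\inj_j(c)$ with $c\Vdash Q^j(\pi)[w]$. The
latter judgement comes from (pos), so $w$ begins with a list in the image
of~$\varphi_j$. Therefore both programs go to $Q^j(\pi)$, with the argument and
the message unchanged. As $Q^j(\pi)$ has the same children as $Q(\pi)$, the new
calls are related.

\item Case (term) for \R{fix}, and case (rec). In the first case the argument
is $\tup{f,z}$, and we put $j=1$ and $u'=u$. In the second case the closure is
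$R(f)$ and the argument is~$z$, and we put $j=2$ and $u'=(u,b,d)$. In both cases
$f\Vdash H(\eps)[u,b']$ holds for all~$b'$, and $z$ fits the root of the front
of the $j$-th link at~$u'$. The next calls are
\[
 H(\eps)\bigl(f,\tup{R(f),\vec W^j_\eps(z)}\bigr)
 \quad\text{and}\quad H(\eps)(\varphi_j(u')).
\]
The address $\varphi_j(u')$ has the form $(u,b_0)$, so
$f\Vdash H(\eps)[u,b_0]$. Clause (rec) gives $R(f)\Vdash H(1)[u,b_0,d']$ for
all~$d'$. By Lemma~\ref{lem:wrap}, $\vec W^j_\eps(z)$ fits $(H^{\re},\eps)$ at
$(u,b_0)$. Together these facts say that the calls are related.\qedhere
\end{itemize}
\end{proof}

The next lemma compares the data. Its proof describes how to compute a message
from the frames of a continuation, and how to read back closures from a message.

\begin{lemma}
\label{lem:data}
\leavevmode
\begin{enumerate}
\item If $l$ is an answer, $k\Vdash l[w]$ and $k\Vdash l[w']$, then $w=w'$.
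\item If $l$ is an answer, $k\Vdash l[w]$ and all retractions preserve numbers,
then $\V(k)=\V(w)$.
\item If $c\Vdash l[w]$, $c'\Vdash l[w]$ and all annotations are inhabited, then
$c=c'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each part is proved by induction on the derivation of its first judgement.

For (1) and (2), both claims are immediate in the case (name). Any other clause
for an answer has exactly one premise about a continuation~$k'$, which is
determined by~$k$. The address in the conclusion is obtained from the address in
that premise as follows. It is unchanged in (first), (branch) and (tag). In
(second), the number~$m$ stored in~$k$ is appended. In (pos) and (neg), the map
$\varphi$ or its inverse is applied to a prefix. This proves~(1).

The maps $\varphi$ are composed of pairing, tagging, adding $\tup{}$ and the
maps~$\sigma$, so they preserve~$\V$ under the hypothesis of~(2). As thunks
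contain no numbers, $\V(k)$ equals $\V(k')$, except that $m$ is added in
(second). This proves~(2).

For (3), both judgements are derived by the same clause. In (tag) they use the
same~$j$, because $\varphi_1$ and $\varphi_2$ have disjoint images. The address
$w$ determines the addresses in the premises, since each $\varphi$ is injective.
Where a premise is assumed for all values of an annotation, we choose one such
value. The induction hypothesis then shows that $c$ and $c'$ are built from the
same closures. The number in (second) and the name in (name) can be read off
from $l$ and~$w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Property (1) is Lemma~\ref{lem:step} together with the fact that only (name)
applies to exit labels.

For (2) and (3), let $C\sim I$, and let $w$ be the address in~$I$. The call $C$
has exactly one continuation~$k$ among its closure and the components of its
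argument, and $k\Vdash l'[w]$ holds, where $l'$ is $l$ or $l.0$. Apart from~$k$,
the call contains only thunks or the result that also appears in~$I$. Thus
Lemma~\ref{lem:data}(1) shows that $C$ determines~$I$, and
Lemma~\ref{lem:data}(2) gives $\V(C)=\V(I)$. If the annotations are inhabited,
then the definition of~$\sim$ provides, for each closure in~$C$, a judgement
whose label and address depend only on~$I$. By Lemma~\ref{lem:data}(3), $I$
determines~$C$.

It remains to show that openings are related. We show simultaneously, by
induction on their generation, that each handle $(l,c,w)$ satisfies
$c\Vdash l[w]$ if it is initial or $l$ is an answer, and $c\Vdash l[w,b]$ for
all~$b$ otherwise. For the initial handle this follows from (name) and
Lemma~\ref{lem:term}. The openings given by a handle with this property are
related, since the children of an entry question are exit labels, for which
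(name) applies. Finally, the last calls in the traces of a related opening are
related by~(1). The handles obtained from them have the required property
because the argument fits.
\end{proof}

\section{Removing the Indirections}
\label{sect:plain}

The \emph{plain} CPS-translation is obtained from that of
Section~\ref{sect:cps} by replacing every wrapper $W_\pi(c)$ with~$c$ and every
$\vec W_\pi(z)$ with~$z$. A variable is then translated to itself, as
in~\cite{HS}. We defunctionalize the plain term by Reynolds'
method~\cite{Reynolds}, so that the label of a call is that of the closure being
called. A \emph{link label} is the label of a wrapper abstraction or of a
dispatch equation.

\begin{proposition}
\label{prop:plain}
Let $\delta$ derive $\vdash t\colon\NN$. If the calls to link labels are deleted
from the trace of\/ $\Int(\delta)$, then the remaining sequence has the same
length and the same labels as the trace of the plain program. If the retractions
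preserve numbers, then corresponding calls contain the same multiset of numbers.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:main} it suffices to show this for $\CD(\delta)$. Let
$(-)^\circ$ remove all wrapper abstractions and tags from a term, leaving what
they wrap. This operation commutes with substitution and maps $\cps t$ to the
plain translation.

Consider a step from $l(c,z)$ to $l'(c',z')$. If $l$ is a link label, then
$c'^\circ=c^\circ$ and $z'^\circ=z^\circ$, and $c'$ is a proper subvalue of~$c$.
In particular, only finitely many such steps can follow each other. Otherwise
$c^\circ$ is an abstraction with label~$l$, and the plain program steps from
calling $c^\circ$ with $z^\circ$ to calling $c'^\circ$ with $z'^\circ$. Finally,
$(-)^\circ$ keeps the results and the frames that store summands, and these are
the only places where numbers occur.
\end{proof}

\section{Space Usage}
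\label{sect:space}

In the linear fragment, the numbers are all that needs to be stored. With
contraction and recursion we must count tags and closures as well.

The size $|I|\ge1$ of a call of $\Int(\delta)$ is the number of nodes in the
syntax tree of its message, plus the number of binary digits of the numbers
in~$\V(I)$. For $\CD(\delta)$ we allow closures to be shared as much as
possible. The size $\|C\|$ of a call is thus the number of \emph{distinct}
closures occurring in it, plus the number of binary digits of the numbers
in~$\V(C)$. For traces $C_0C_1\dots$ and $I_0I_1\dots$ as in
Corollary~\ref{cor:closed}, let $s_i=\max_{j\le i}|I_j|$ be the space that the
interactive program has used up to step~$i$.

\begin{theorem}
\label{thm:space}
For each tame derivation of a closed term of type $\NN$ there is a constant~$K$
such that, for all~$i$,
\[
 |I_i|\le K\,\|C_i\|
 \qquad\text{and}\qquad
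 \|C_i\|\le 2^{Ks_i}.
\]
Both bounds are optimal up to the choice of~$K$:
\begin{enumerate}
\item There is a tame derivation for which $|I_i|$ and $\|C_i\|$ both grow
linearly in~$i$.
\item There are a tame derivation and a constant $K$ such that for each $n\ge1$
there is an~$i$ with $s_i\le Kn$ and $\|C_i\|\ge2^n$. The continuation in $C_i$
has at least $2^n$ tags that are inspected later in the trace. The continuation
in the corresponding call of the plain program also has at least $2^n$ frames.
\end{enumerate}
\end{theorem}

Part (2) shows that $\Int(\delta)$ cannot in general be obtained from
$\CD(\delta)$ by deleting unused arguments and closure fields, as is possible in
the core fragment of~\cite[\S6]{S}. Such an optimisation would have to keep
the $2^n$ tags. It also shows that the saving is not caused by the
$\eta$-expansions alone.

For part (2) we use the terms
\begin{align*}
 J&=\lambda x.\,x+0, &
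 M&=\lambda h.\lambda f.\ \tif{f\,0}{h\,(D\,f)}{0},\\
 D&=\lambda g.\lambda x.\,g\,(g\,x), &
 \Omega&=\kw{fix}\ M\ J.
\end{align*}
The program $\Omega$ evaluates $D^nJ\,0$ for $n=0,1,2,\dots$ in turn.

Let $N=\unit\cdot\NN\to\NN$. Then $J$ has type~$N$. In the body of~$D$, the
variable~$x$ and the inner occurrence of~$g$ are annotated with products of
copies of $\unit$, which we retract to $\unit$. This gives
$D\colon(\unit+\unit)\cdot N\to N$. Let
\[
 B=\mu\beta.\ \unit+\beta\times((\unit+\unit)\times\unit),
 \qquad X=B\cdot N\to\NN.
\]
With $h\colon\unit\cdot X$, the two occurrences $f_1$ and $f_2$ of~$f$ in~$M$
have the annotations $\unit$ and $B\times((\unit+\unit)\times\unit)$. We
contract them and apply \R{struct} with $\sigma=\kw{fold}$ to obtain
$f\colon B\cdot N$. Thus $M$ has type $\unit\cdot X\to X$. For $\kw{fix}$ we use
the annotation $L=\mu\beta.\,\unit+\unit\times\beta$, again with
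$\sigma=\kw{fold}$. The resulting derivation of $\vdash\Omega\colon\NN$ is tame.
A \emph{recursive call} is a call to the label $H(1)$ of its rule \R{fix}.

\begin{lemma}
\label{lem:small}
There is a constant $K$ such that each call in the interactive trace of\/
$\Omega$ that is preceded by at most $n$ recursive calls has size at most
$K(n+1)$.
\end{lemma}
\begin{proof}
The \emph{weight} of a message is the number of occurrences of subvalues of the
form $\kw{fold}(\inr(v))$ in it. A message has a bounded number of entries,
whose types are built by sums and products from $\unit$, $\VN$, $B$ and~$L$. All
numbers in the trace are~$0$. Hence the size of a message is at most a constant
times one plus its weight.

Only two links change the weight: the second link of \R{fix}, and the second
link of the contraction of~$f$. For both of them, a message at the back has
weight one more than the corresponding message at the front.

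Let $Z$ consist of the labels $H(11\pi)$, where $\pi$ is a port of~$N$, together
with all labels of the subderivation for $D\,f_2$. The labels $H(11\pi)$ belong
to the argument of the variable~$h$, and the axiom for~$h$ connects them to the
result interface of $D\,f_2$. Therefore the only equations that lead into or out
of~$Z$ are those of the two links just mentioned: of the first at the ports
$1\pi$ of~$X$, and of the second at all ports. In each of these equations the
front label lies in~$Z$ and the back label does not.

Now consider the weight of a call, increased by one if its label lies in~$Z$.
This quantity is initially zero. By the above, it can change only in the second
link of \R{fix} at the remaining ports $\eps$ and~$0$. It increases by one in the
step from a recursive call and decreases by one in the step at port~$0$. So it is
bounded by the number of preceding recursive calls.
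\end{proof}

\begin{lemma}
\label{lem:large}
Let $f^{(0)}$ be the closure of $J$ in the plain program for $\Omega$, and let
$f^{(n+1)}$ be the closure of $D\,f$ with $f$ bound to $f^{(n)}$. A call of
$f^{(n)}$ with argument $\tup{c,k}$ leads to a call of~$c$, whose continuation
extends $k$ by $2^n$ frames of the addition in~$J$. On the way, no continuation
is called, and the applications in the body of~$D$ are entered at least
$2^{n+1}-2$ times.
\end{lemma}
\begin{proof}
For $n=0$, the body of $J$ calls $c$ with one new frame. A call of $f^{(n+1)}$
enters the application $g\,(g\,x)$ with $g$ bound to $f^{(n)}$ and $x$ bound
to~$c$. By induction hypothesis, this leads to a call of the thunk for $g\,x$
with $2^n$ new frames. This thunk enters the second application and calls
$f^{(n)}$ again, which leads to a call of~$c$ with another $2^n$ frames. The
count of applications is $2+2(2^{n+1}-2)=2^{n+2}-2$.
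\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
For the first bound, let $w$ be the address in~$I_i$ and $k$ the continuation
in~$C_i$, so that $k\Vdash l[w]$ for some answer~$l$. In the proof of
Lemma~\ref{lem:data} we obtained $w$ from the empty list by one operation for
each frame of~$k$. By tameness, each operation changes the number of nodes by at
most a constant. The frames are distinct closures, as each is a proper subvalue
of the previous one. So the number of nodes in $I_i$ is at most a constant times
the number of distinct closures in~$C_i$. The numbers of digits agree by
Theorem~\ref{thm:main}(3).

For the second bound, note that there are $2^{O(s_i)}$ calls of $\Int(\delta)$
of size at most~$s_i$. By Theorem~\ref{thm:main}(2), the sequence
$C_0\dots C_i$ then contains at most $2^{O(s_i)}$ different calls. A step builds
a bounded number of closures, and these depend only on the call from which it
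starts. Each closure in $C_i$ occurs in~$C_0$ or has been built in such a step.
Hence $C_i$ contains $2^{O(s_i)}$ distinct closures. Its numbers have at most
$s_i$ digits in total.

For (1), take $\kw{fix}\,(\lambda x.\,x)$ at type~$\NN$, with the annotation~$L$.
After two steps, the trace cycles through the labels of the abstraction, the
axiom and the recursive call. Each round adds one cell to the list in the
message, so $|I_i|$ grows linearly. The size $\|C_i\|$ grows at least linearly
by the first bound, and at most linearly because each step builds a bounded
number of closures.

For (2), consider first the plain program for $\Omega$. We claim that after $n$
recursive calls it enters the body of~$M$ with $f$ bound to $f^{(n)}$. This is
clear for $n=0$. If it holds for~$n$, then by Lemma~\ref{lem:large} the
evaluation of $f\,0$ reaches the constant~$0$ with $2^n$ new frames. Each frame
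adds $0$ to the result and calls the next one. The test therefore succeeds, and
the next recursive call binds $f$ to $f^{(n+1)}$. This proves the claim.

Let $C_i$ be the call that corresponds, by Proposition~\ref{prop:plain}, to this
call of the constant~$0$. Lemma~\ref{lem:small} gives $s_i\le K(n+1)\le2Kn$. In
$\CD(\delta)$, each entry into an application in the body of~$D$ is followed by
a call of a wrapper for the contraction of~$g$, which adds a tagged frame to the
continuation. No frame is removed until a continuation is called. So the
continuation in~$C_i$ has at least $2^{n+1}-2\ge2^n$ such frames. The result is
returned through all of them before it reaches the test, and each tag is then
inspected by a dispatch equation.
\end{proof}

The first bound in the theorem does depend on the $\eta$-expansions. The plain
program for $\kw{fix}\,(\lambda x.\,x)$ runs in constant space, while the
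message grows without bound.

\section{Conclusion}

For all of PCF, the Int-interpretation and the defunctionalized CPS-translation
are the same program with two representations of its state. A message encodes
all closures of the corresponding call, and it holds exactly the summands that
are waiting in the continuation. Sch\"opp suggested that the Int-interpretation
be viewed as an optimisation of defunctionalization~\cite[\S7]{S}.
Theorem~\ref{thm:space} makes this quantitative: the number of calls stays the
same, and the possible saving in space ranges from a constant factor to exactly
one exponential.

Interaction has been related to closure-based evaluation before, at the level of
abstract machines. Besides~\cite{DHR}, there is Danos and Regnier's optimisation
of the interaction machine by jumps~\cite{DR}. For the untyped
$\lambda$-calculus, Accattoli, Dal Lago and Vanoni~\cite{ADV} relate the
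interaction, jumping, pointer and Krivine machines, using an invariant on the
data in the token. Catozi, Dal Lago and Vanoni~\cite{CDV} interpolate between
the first two of these machines. In these comparisons the interaction machine
takes additional steps, possibly exponentially many. Proposition~\ref{prop:plain}
is a result of the same kind. In Theorem~\ref{thm:main} there are no additional
steps, since the $\eta$-expansions account for each of them.

That interaction can save space is also well known. It is the basis of the
characterisation of logarithmic space in~\cite{IntML}, and the space usage of the
interaction machine is analysed in~\cite{ADVspace}. What
Theorem~\ref{thm:space} adds is a two-sided and optimal comparison with the
defunctionalized form of the same program.

We have not estimated the number of link calls that are deleted in
Proposition~\ref{prop:plain}; the methods of~\cite{ADV,CDV} seem suited to this.
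It would also be interesting to know whether call-by-value translations admit an
equally exact correspondence.

\end{document}
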